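\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathbf F}
\newcommand{\W}{\mathbf W}
\newcommand{\LL}{\mathbf L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ev}[1]{\langle #1\rangle}

\title[Elliptic well-poised Bailey lemmas on root systems]{A Classification of Elliptic Well-Poised Bailey Lemmas on Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the $A_n$ and $C_n$ elliptic matrix inversions of Rosengren and Schlosser have a well-poised Bailey lemma. We prove a single lemma in which each of the $n$ variables may move in either direction and the parameters follow arbitrary lattice paths. It contains the eight lemmas of Bhatnagar and Schlosser. For $n\ge2$ we prove a converse: for multipliers of the usual form and sequences in general position, there are no other lemmas. Along the way, we obtain an elliptic Jackson summation and a ${}_{12}V_{11}$ transformation with two groups of summation indices, whose extreme cases are formulas of Rosengren, of Rosengren and Schlosser, and of Bhatnagar and Schlosser.
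\end{abstract}

\maketitle

\section{Introduction}

Bailey~\cite{Bailey} arrived at his transform while examining Rogers' proofs of the Rogers--Ramanujan identities. In its modern form, the method begins with a lower-triangular matrix and a pair of sequences related by it. A Bailey lemma multiplies the first sequence by a diagonal matrix, and gives the effect on the second sequence as a sum with an explicit kernel. The method is useful because the entries of this kernel are products. Andrews~\cite{Andrews} developed the well-poised (WP) version, which rests on Bressoud's matrix~\cite{Bressoud} and leads from Jackson's ${}_8\phi_7$ sum to Bailey's ${}_{10}\phi_9$ transformation. After Frenkel and Turaev~\cite{FT} had introduced elliptic hypergeometric series, Warnaar~\cite{W02,W03} and Spiridonov~\cite{Spiridonov} carried these ideas to the elliptic level.

Bailey lemmas on root systems go back to Milne~\cite{Milne} and to Milne and Lilly~\cite{ML}. Bhatnagar and Schlosser~\cite{BS} gave eight elliptic WP Bailey lemmas on root systems, connecting five Bressoud matrices, and deduced a new $A_n$ ${}_{12}V_{11}$ transformation from them. Rosengren and Schlosser~\cite{RS} then showed that these five matrices are special cases of inversions which, like that of Krattenthaler~\cite{Kratt}, contain $n+1$ arbitrary sequences. They used the inversions to obtain summation formulas.

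Our purpose is to decide which of these general matrices have a WP Bailey lemma. The answer has two parts. Theorem~\ref{th:main} gives a lemma whenever the first $n$ sequences are progressions with differences $\pm1$, the signs being chosen independently, and the last sequence records the steps of a lattice path. The eight lemmas of \cite{BS} arise when all the signs agree and the paths are straight. Theorem~\ref{th:converse} shows that for $n\ge2$ these conditions are necessary. It starts from arbitrary sequences in general position and a multiplier built from an arbitrary meromorphic function of one variable.

Mixed signs already lead to identities that we have not found in the literature, even for basic hypergeometric series. The elliptic Jackson summations of Rosengren~\cite[Corollary~5.3]{R04} and of Rosengren and Schlosser~\cite[Theorem~4.1]{RS} turn out to be the two ends of one family. The same holds for the transformations in \cite[Corollary~8.1]{R04} and \cite[Theorem~5.2]{BS}.

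Several of the ideas we use come from earlier work. The treatment of a Bailey lemma as a matrix identity is that of Agarwal, Andrews and Bressoud~\cite{AAB} and Warnaar~\cite{W03}. For $n=1$, Bhatnagar and Kumari~\cite{BK} find lemmas by computing the kernel directly, as we do, and Warnaar~\cite[Section~5]{W03} has quadratic and cubic lemmas of the kind described in Section~\ref{sec:lemma}. The device of sharing the increments of an index among several parameters appears in Chu's duplicate inversions~\cite{Chu}, and was applied to Jackson's sum by Chen and Chu~\cite{CC}. We take two summation theorems from \cite{R04} and the inversions from \cite{RS}. We know of no earlier converse theorem.

The plan of the paper is as follows. Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:matrices} recalls the matrices of \cite{RS}. We prove the WP Bailey lemma in Section~\ref{sec:lemma}, and work out the summation and transformation with mixed signs in Section~\ref{sec:special}. Section~\ref{sec:converse} contains the converse. Section~\ref{sec:summary} summarizes the results and says what they leave open.

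\section{The notation and terminology}\label{sec:notation}

Multi-indices $j,k,l$ have non-negative integer components. We write $|k|$ for the sum of the components, $j\le k$ for the componentwise order, and $e_r$ for the unit vectors.

Fix the \emph{nome} $p$, with $0<|p|<1$, and the \emph{base} $q$, together with a value $\log q\neq0$. Additive notation will spare us many powers of $q$. We put
\[
[u]:=q^{-u/2}\theta(q^u;p),\qquad \theta(z;p):=\prod_{i\ge0}(1-zp^i)(1-p^{i+1}/z).
\]
This is an odd entire function, with simple zeros on the lattice $\Lambda=\{u:q^u\in p^{\mathbb Z}\}$. The \emph{shifted factorials} are $[u]_k:=[u][u+1]\cdots[u+k-1]$ and $[u]_{-k}:=1/[u-k]_k$, and we write $[u,v]_k=[u]_k[v]_k$. In the notation of \cite{BS},
\begin{equation}\label{dictionary}
[u]_k=q^{-k(2u+k-1)/4}(q^u;q,p)_k .
\end{equation}
We often use
\begin{equation}\label{elementary}
[u]_{j+k}=[u]_j[u+j]_k,\qquad [u]_k=(-1)^k[1-u-k]_k=\frac{(-1)^k}{[1-u]_{-k}}.
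\end{equation}
In Sections~\ref{sec:matrices}--\ref{sec:special} the parameters are generic, and letting $p\to0$ gives the basic hypergeometric case.

For a meromorphic function $\phi$, let
\[
\partial_\zeta\phi(u):=\phi(u-\zeta)/\phi(u).
\]
When $|q|<1$, the elliptic gamma function at $q^u$, multiplied by $q^{-u(u-1)/4}$, is a function with $\Gamma(u+1)=[u]\Gamma(u)$. Then $\phi(u)=\Gamma(\mu-u)$ satisfies $\partial_1\phi(u)=[\mu-u]$. This supplies the functions needed in our examples. The resulting identities involve finite products only, so they hold without the restriction on $|q|$.

We treat the two root systems together. Fix a parameter $\lambda$. For $\xi\in\mathbb C^n$, let $\Delta(\xi)=\prod_{r<s}[\xi_r-\xi_s]$, and define
\begin{align*}
A_n:\quad &\Xi(\xi)=(\xi_1,\dots,\xi_n,\lambda-|\xi|), && V(\xi)=\Delta(\xi),\\
C_n:\quad &\Xi(\xi)=(\xi_1,\dots,\xi_n,\lambda-\xi_1,\dots,\lambda-\xi_n), && V(\xi)=\Delta(\xi)\prod_{r<s}[\xi_r+\xi_s-\lambda].
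\end{align*}
In both cases, put
\[
\phi\ev\xi:=\prod_{u\in\Xi(\xi)}\phi(u),\qquad P_\xi(c):=\prod_{u\in\Xi(\xi)}[c-u].
\]
The following lemma is immediate from the definitions.

\begin{Lemma}\label{lem:basic}
The function $V(\xi)P_\xi(c)$ is antisymmetric in $c,\xi_1,\dots,\xi_n$. Further,
\begin{equation}\label{shift}
\frac{\phi\ev{\xi+\zeta e_r}}{\phi\ev\xi}=\frac{\partial_\zeta\phi(v)}{\partial_\zeta\phi(u)},
\end{equation}
where $u=\xi_r+\zeta$, and $v=\lambda-|\xi|$ in type $A_n$, while $v=\lambda-\xi_r$ in type $C_n$.
\end{Lemma}

\section{Bressoud matrices with arbitrary sequences: a short introduction}\label{sec:matrices}

For finite sets $S=(S_1,\dots,S_n)$ of complex numbers, let
\begin{equation}\label{S}
\cS(S;\Omega):=\sum_{\xi\in S_1\times\dots\times S_n}
\frac{\Omega\ev\xi}{V(\xi)\prod_{r=1}^n\prod_{c\in S_r\setminus\{\xi_r\}}P_\xi(c)} .
\end{equation}
This sum does not depend on any ordering of the sets $S_r$. The next result is \cite[Lemma~3.2]{RS} in type $A_n$, and the identity displayed after \cite[Theorem~3.4]{RS} in type $C_n$, with all variables translated.

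\begin{Lemma}[Rosengren and Schlosser]\label{lem:vanish}
Let $M=\sum_r(\#S_r-1)\ge1$. If $\Omega(u)=\prod_{t=1}^{M-1}[w_t-u]$, with arbitrary $w_t$, then $\cS(S;\Omega)=0$.
\end{Lemma}

Fix $n$ sequences $(c_r(t))_{t\ge0}$, which we call the \emph{nodes}. Write $\xi(l)=(c_1(l_1),\dots,c_n(l_n))$, $V_l=V(\xi(l))$ and $P_l=P_{\xi(l)}$.

\begin{Definition}[a general elliptic Bressoud matrix]
For a sequence $a=(a_t)_{t\ge1}$, define lower-triangular matrices $\B(a)$ and $\F(a)$ by $B_{00}(a)=1$ and
\begin{align*}
B_{kl}(a)&:=\frac{V_kP_k(a_{|k|})\prod_{t=1}^{|k|-1}P_l(a_t)}
{V_l\prod_{r}\prod_{0\le t\le k_r,\;t\ne l_r}P_l(c_r(t))}\qquad(l\le k,\ k\ne0),\\
F_{lj}(a)&:=\frac{\prod_r\prod_{t=0}^{j_r-1}P_l(c_r(t))}{\prod_{t=1}^{|j|}P_l(a_t)}\qquad(j\le l).
\end{align*}
Two sequences $\alpha$ and $\beta$ form a \emph{WP Bailey pair} with respect to $\B(a)$ if $\beta=\B(a)\alpha$.
\end{Definition}

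Up to diagonal factors, these are the matrices of \cite[Theorems~3.1 and~3.4]{RS}.

Now take a second sequence $b$ and a meromorphic function $\omega\not\equiv0$. The \emph{multiplier} is the diagonal matrix $\W$ with entries $\omega\ev{\xi(l)}$, and the \emph{kernel} is $\LL:=\B(a)\W\F(b)$. Put
\[
\Omega_{K,J}(u):=\omega(u)\,\frac{\prod_{t=1}^K[a_t-u]}{\prod_{t=1}^J[b_t-u]},\qquad
S^{jk}_r:=\{c_r(t):j_r\le t\le k_r\}.
\]
When we multiply out the matrices, the numerator of $F_{lj}(b)$ cancels the factors with $t<j_r$ in the denominator of $B_{kl}(a)$. Therefore
\begin{equation}\label{kernel}
L_{kj}=V_kP_k(a_{|k|})\,\cS\big(S^{jk};\Omega_{|k|-1,|j|}\big)\quad(k\neq0),\qquad
L_{jj}=\Omega_{|j|,|j|}\ev{\xi(j)}.
\end{equation}
For $a=b$ and $\omega=1$, Lemma~\ref{lem:vanish} shows that $\F(a)=\B(a)^{-1}$. In general, we thus have three equivalent identities,
\begin{equation}\label{three}
\B(a)\W=\LL\B(b),\qquad \LL=\B(a)\W\F(b),\qquad \F(a)\LL=\W\F(b).
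\end{equation}
The first says that if $(\alpha,\beta)$ is a WP Bailey pair with respect to $\B(b)$, then $(\W\alpha,\LL\beta)$ is one with respect to $\B(a)$. So far this is a tautology. It becomes a \emph{WP Bailey lemma} when the entries of $\LL$ are products.

\section{Consequences of two elliptic Jackson summations of Rosengren}\label{sec:lemma}

We first write Rosengren's $A_n$ and $C_n$ summations \cite[Corollary~5.3 and Theorem~7.1]{R04} in terms of \eqref{S}. Let $S_r=\{z_r,z_r+1,\dots,z_r+d_r\}$ and $z_0=\lambda-|z|$.

\begin{Proposition}[Rosengren]\label{prop:R}
Suppose that
\begin{equation}\label{four}
\partial_1\Omega(u)=\mathrm{const}\cdot\frac{[\mu_1-u][\mu_2-u]}{[\nu_1-u][\nu_2-u]},
\end{equation}
where $\mu_1+\mu_2-\nu_1-\nu_2=|d|-1$. Then
\begin{equation}\label{closed}
\cS(S;\Omega)=\frac{(-1)^{|d|}\,\Omega\ev z\,[\nu_1-\mu_1,\nu_1-\mu_2]_{|d|}\;Q}
{V(z)\prod_{r,s}[1+z_r-z_s]_{d_r}\prod_r[1+z_r-\mu_1,1+z_r-\mu_2]_{d_r}},
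\end{equation}
where
\begin{align*}
A_n:\quad Q&=\frac{\prod_r[1+z_r+z_0-\mu_1-\mu_2]_{d_r}}{[\nu_1-z_0,\nu_2-z_0]_{|d|}},\\
C_n:\quad Q&=\frac{[1+\lambda-\mu_1-\mu_2]_{|d|}}{\prod_{r<s}[1+z_r+z_s-\lambda]_{d_r+d_s}\prod_r[z_r+\nu_1-\lambda,z_r+\nu_2-\lambda]_{d_r}}.
\end{align*}
\end{Proposition}

\begin{proof}
Put $\xi=z+l$ in \eqref{S}, and divide by the term with $l=0$, which is
\[
\Omega\ev z\Big/\Big(V(z)\prod_r\prod_{t=1}^{d_r}P_z(z_r+t)\Big).
\]
In type $A_n$, by \eqref{elementary} and \eqref{shift}, the result is
\begin{multline}\label{V}
\cV_{z,d}(\mu;\nu):=\sum_{0\le l\le d}\frac{\Delta(z+l)}{\Delta(z)}
\prod_{r,s}\frac{[z_r-z_s-d_s]_{l_r}}{[1+z_r-z_s]_{l_r}}
\prod_r\frac{[z_r-z_0+l_r+|l|]\,[z_r-z_0]_{|l|}}{[z_r-z_0]\,[1+z_r-z_0+d_r]_{|l|}}\\
\times\prod_i\bigg(\frac{[\mu_i-z_0]_{|l|}}{[\nu_i-z_0]_{|l|}}\prod_r\frac{[1+z_r-\nu_i]_{l_r}}{[1+z_r-\mu_i]_{l_r}}\bigg).
\end{multline}
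This is the $A_n$ sum as displayed in \cite[equation~(4.2)]{BS}, with $(a,x_r,b,c,d)$ there equal to $(q^{-z_0},q^{z_r},q^{\mu_1-z_0},q^{\mu_2-z_0},q^{1-\nu_1})$. In type $C_n$, translate so that $\lambda=0$. The result is then
\[
\sum_{0\le l\le d}\frac{V(z+l)}{V(z)}\prod_{r,s}\frac{[z_r-z_s-d_s,z_r+z_s]_{l_r}}{[1+z_r-z_s,1+z_r+z_s+d_s]_{l_r}}
\prod_r\bigg(\frac{[2z_r+2l_r]}{[2z_r]}\prod_{i=1}^2\frac{[z_r+\mu_i,1+z_r-\nu_i]_{l_r}}{[1+z_r-\mu_i,z_r+\nu_i]_{l_r}}\bigg).
\]
This is the $C_n$ sum as displayed in \cite[Section~2.2]{RS}, with $(a,x_r,b,c,d)$ there equal to $(1,q^{z_r},q^{\mu_1},q^{\mu_2},q^{1-\nu_1})$. In both cases the powers of $q$ coming from \eqref{dictionary} cancel. Multiplying the product sides by the term with $l=0$ gives \eqref{closed}.
\end{proof}

The proposition has four parameters $\mu_1,\mu_2,\nu_1,\nu_2$. We share them between the sequences $a$ and $b$.

\begin{Definition}[an admissible triple]\label{def:adm}
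The triple $(a,b,\omega)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item The function $\omega$ satisfies \eqref{four}, with $\mu_1+\mu_2=\nu_1+\nu_2$.
\item Each of these four numbers is assigned to exactly one of $a$ and $b$.
\item The terms $a_1,a_2,\dots$ are produced in succession by \emph{moves} on the numbers assigned to $a$. A move either takes $a_t=\mu_i$ and replaces $\mu_i$ by $\mu_i+1$, or takes $a_t=\nu_i-1$ and replaces $\nu_i$ by $\nu_i-1$.
\item The terms of $b$ are produced by moves on the numbers assigned to $b$. Here a move either takes $b_t=\mu_i-1$ and replaces $\mu_i$ by $\mu_i-1$, or takes $b_t=\nu_i$ and replaces $\nu_i$ by $\nu_i+1$.
\end{enumerate}
The order of the moves is arbitrary, and a number need not be moved at all. Thus each sequence corresponds to a lattice path.
\end{Definition}

\begin{Theorem}[an elliptic WP Bailey lemma for $A_n$ and $C_n$]\label{th:main}
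Let $c_r(t)=x_r+\epsilon_rt$, with arbitrary signs $\epsilon_r=\pm1$, and let $(a,b,\omega)$ be admissible. Suppose that $\alpha$ and $\beta$ form a WP Bailey pair with respect to $\B(b)$. Define
\[
\alpha'_k:=\omega\ev{\xi(k)}\,\alpha_k,\qquad \beta'_k:=\sum_{0\le j\le k}L_{kj}\,\beta_j .
\]
Here $L_{00}=\omega\ev x$, and for $k\ne0$ the entry $L_{kj}$ is $V_kP_k(a_{|k|})$ times the right-hand side of \eqref{closed}, in which
\[
\Omega=\Omega_{|k|-1,|j|},\qquad d=k-j,\qquad
z_r=\begin{cases}x_r+j_r&\text{if }\epsilon_r=1,\\ x_r-k_r&\text{if }\epsilon_r=-1,\end{cases}
\]
and the $\mu_i,\nu_i$ have the values reached after $|k|-1$ moves of $a$ and $|j|$ moves of $b$. Then $\alpha'$ and $\beta'$ form a WP Bailey pair with respect to $\B(a)$.
\end{Theorem}

\begin{proof}
By \eqref{three}, we only have to evaluate \eqref{kernel}. Multiplying a function by $[c-u]$ multiplies its image under $\partial_1$ by $[c+1-u]/[c-u]$. So a move of $a$ is the effect on \eqref{four} of multiplying by $[a_t-u]$, and a move of $b$ is the effect of dividing by $[b_t-u]$. The two sequences move different numbers. Hence $\Omega_{K,J}$ satisfies \eqref{four} for all $K$ and $J$, with the moved values, and $\mu_1+\mu_2-\nu_1-\nu_2=K-J$. For $K=|k|-1$ and $J=|j|$ this equals $|d|-1$. For either sign $\epsilon_r$, the set $S_r^{jk}$ is $\{z_r,\dots,z_r+d_r\}$. Proposition~\ref{prop:R} therefore applies.
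\end{proof}

By \eqref{shift}, the quotient $\Omega\ev z/\omega\ev x$ is a finite product of factors $[\,\cdot\,]^{\pm1}$. So, apart from the overall factor $\omega\ev x$, the kernel is completely factorized.

\begin{Corollary}[inverse of the kernel]
The inverse of $\LL$ is the kernel of the admissible triple $(b,a,1/\omega)$, and so is also given by Theorem~\ref{th:main}.
\end{Corollary}

\begin{proof}
We have $\LL^{-1}=\B(b)\W^{-1}\F(a)$. Passing to $1/\omega$ interchanges the $\mu_i$ with the $\nu_i$, and this interchanges conditions (3) and (4).
\end{proof}

\begin{Remarks}
(1) Let all $\epsilon_r=1$, and let $a$ and $b$ each move a single number, so that they are progressions. Up to diagonal factors, $\B(a)$ in type $A_n$ is the matrix $\B^{(1)}$ of \cite{BS} if $a$ has difference $-1$, and $\B^{(2)}$ if $a$ has difference $1$. In type $C_n$ it is $\B^{(5)}$. The matrices $\B^{(3)}$ and $\B^{(4)}$ are the inverses of $\B^{(2)}$ and $\B^{(5)}$. The three identities \eqref{three} then give the eight lemmas of \cite{BS}; see Table~\ref{table}. The two numbers that stay fixed account for the usual parameters $\rho_1$ and $\rho_2$.

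(2) Take $\mu_2=\mu_1+\frac12$, let $a$ move $\mu_1$ and $\mu_2$ alternately, and let $b$ move $\nu_1$. Then $a_t=\mu_1+(t-1)/2$, and we have a quadratic WP Bailey lemma. In type $C_n$, take instead $\mu_2=\mu_1+\frac13$ and $\nu_1=\lambda+\frac13-\mu_1$, let $a$ move $\mu_1,\mu_2,\nu_1$ cyclically, and let $b$ move $\nu_2$. Since $P_l(c)=P_l(\lambda-c)$, this amounts to $a_t=\mu_1+(t-1)/3$, and we have a cubic lemma. The column $j=0$ of the last identity in \eqref{three} gives quadratic and cubic summations of the type found in \cite[Section~4]{RS}.

(3) In type $C_n$ the signs can be removed by $x_r\mapsto\lambda-x_r$. In type $A_n$ they matter, as the next section shows.
\end{Remarks}

\section{Special cases: a new elliptic Jackson summation and Bailey transformation}\label{sec:special}

In this section we work in type $A_{n+m}$, where $n,m\ge0$. The nodes are $x_r+t$, for $1\le r\le n$, and $-y_s-t$, for $1\le s\le m$. The corresponding indices are $k=(k_r)$ and $l=(l_s)$. We take $\lambda=|x|-|y|-A$ and $b_t=t$, and write
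\[
h=|k|+|l|,\qquad \kappa=A+1-\rho-\sigma,
\]
where $A$, $\rho$ and $\sigma$ are free parameters. All the formulas below contain the factor
\begin{multline*}
U_{k,l}:=\frac{\Delta(x+k)\Delta(y+l)}{\Delta(x)\Delta(y)}\,\frac{[A+2|k|]}{[A]}\,
\frac{[A]_{|k|}\,[\rho,\sigma]_h}{[A+1-\rho,A+1-\sigma]_{|k|}\,[\rho+\sigma-A]_{|l|}}\\
\times\prod_{r}\frac{[\kappa-x_r+|k|-k_r]_{k_r}}{[\rho+\sigma+x_r]_{k_r}\prod_{r'}[1+x_r-x_{r'}]_{k_r}}\\
\times\prod_{s}\frac{[y_s+h+l_s]}{[y_s]}\,\frac{[y_s]_h\,[\kappa+y_s+|k|]_{l_s}}{[1-\rho+y_s,1-\sigma+y_s]_{l_s}\prod_{s'}[1+y_s-y_{s'}]_{l_s}}.
\end{multline*}
We also need the following consequence of \eqref{elementary}:
\begin{equation}\label{vdm}
\Delta(z)\prod_{i,j}[1+z_i-z_j]_{d_i}=\prod_i[1]_{d_i}\prod_{i<j}(-1)^{d_j}[z_i-z_j-d_j]_{d_i+d_j+1}.
\end{equation}

\begin{Theorem}[an elliptic WP Bailey pair with mixed signs]\label{th:pair}
The sequences
\begin{align*}
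\alpha_{k,l}&:=\frac{[A+1,\kappa]_{|k|-|l|}}{[A+1-\rho,A+1-\sigma]_{|k|-|l|}}
\prod_r\frac{[\rho+x_r,\sigma+x_r]_{k_r}}{[x_r,\rho+\sigma+x_r]_{k_r}}
\prod_s\frac{[1+y_s,1-\rho-\sigma+y_s]_{l_s}}{[1-\rho+y_s,1-\sigma+y_s]_{l_s}},\\
\beta_{k,l}&:=(-1)^{(n+m-1)|l|}\,\frac{\prod_r[1-x_r]_{h-k_r}}{\prod_{r,s}[x_r+y_s]_{k_r+l_s}}\;U_{k,l}
\end{align*}
form a WP Bailey pair with respect to $\B(b)$.
\end{Theorem}

\begin{proof}
Let $\omega_0$ satisfy \eqref{four} with $(\mu_1,\mu_2,\nu_1,\nu_2)=(1,1-\rho-\sigma,1-\rho,1-\sigma)$, and normalize it by $\omega_0\ev{\xi(0,0)}=1$. By \eqref{shift}, $\alpha_{k,l}=\omega_0\ev{\xi(k,l)}$. For $h\ge1$, the $(k,l)$ entry of $\B(b)\alpha$ is $V_{k,l}P_{k,l}(h)$ times \eqref{closed}, with
\[
\Omega(u)=\omega_0(u)\prod_{t=1}^{h-1}[t-u],\quad \mu_1=h,\quad z=(x,-y-l),\quad z_0=|l|-A,\quad d=(k,l),
\]
the other three numbers being unchanged. Here
\[
\Omega\ev z=\frac{\pi(\mu_1)\pi(\mu_2)}{\pi(\nu_1)\pi(\nu_2)}\prod_{t=1}^{h-1}P_{0,0}(t),\qquad
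\pi(c):=[c+A]_{-|l|}\prod_s[c+y_s]_{l_s}.
\]
We simplify with \eqref{elementary}. First, $(-1)^h[\nu_1-\mu_1,\nu_1-\mu_2]_h=[\rho,\sigma]_h$. Next, for each $\nu=\nu_i$ and $\mu=\mu_i$,
\[
\pi(\nu)[\nu-z_0]_h=[\nu+A]_{|k|}\prod_s[\nu+y_s]_{l_s},\qquad
\frac{\pi(\mu)}{\prod_{j=1}^{n+m}[1+z_j-\mu]_{d_j}}=\frac1{[1-A-\mu]_{|l|}\prod_r[1+x_r-\mu]_{k_r}}.
\]
For $\mu=h$, the last expression combines with $P_{k,l}(h)\prod_{t=1}^{h-1}P_{0,0}(t)$ to give
\[
(-1)^h\frac{[A+2|k|]}{[A]}[A]_{|k|}\prod_r[1-x_r]_{h-k_r}\prod_s\frac{[y_s+h+l_s]}{[y_s]}[y_s]_h .
\]
The numerator of $Q$ is $(-1)^h\prod_r[\kappa-x_r+|k|-k_r]_{k_r}\prod_s[\kappa+y_s+|k|]_{l_s}$. Finally, $V_{k,l}$ divided by \eqref{vdm} equals
\[
\frac{(-1)^{(n+m-1)|l|}\,\Delta(x+k)\Delta(y+l)}
{\Delta(x)\Delta(y)\prod_{r,s}[x_r+y_s]_{k_r+l_s}\prod_{r,r'}[1+x_r-x_{r'}]_{k_r}\prod_{s,s'}[1+y_s-y_{s'}]_{l_s}}.
\]
Together these factors make up $\beta_{k,l}$.
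\end{proof}

The inverse relation is a summation theorem.

\begin{Theorem}[an $A_{n+m}$ elliptic Jackson summation]\label{th:sum}
Let $w$ run over the $n+m+1$ numbers $x_r+N_r$, $-y_s-M_s$ and $|M|-|N|-A$. Then
\[
\sum_{\substack{0\le k\le N\\ 0\le l\le M}}U_{k,l}\,
\frac{\prod_r[1-x_r]_{h-k_r}}{\prod_{r,s}[x_r+y_s]_{k_r+l_s}}
\prod_w\frac{\prod_r[x_r-w]_{k_r}\prod_s[y_s+w]_{l_s}}{[1-w]_h}=\alpha_{N,M}.
\]
\end{Theorem}

\begin{proof}
The numbers $w$ form $\Xi(\xi(N,M))$. So the product over $w$ is $(-1)^{(n+m+1)|l|}$ times the entry of $\F(b)$ in row $(N,M)$ and column $(k,l)$. The identity is therefore $\F(b)\beta=\alpha$.
\end{proof}

\begin{Remark}
For $n=0$ this is Rosengren's sum \cite[Corollary~5.3]{R04}. For $m=0$ it is the sum of Rosengren and Schlosser \cite[Theorem~4.1]{RS}, given in \cite[equation~(5.1)]{BS}, whose $p=0$ case is due to Schlosser~\cite{S08}.
\end{Remark}

Next we apply the WP Bailey lemma to this pair. With three pairs $\mu_i,\nu_i$, the series \eqref{V} is the usual $A_n$ ${}_{12}V_{11}$ series.

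\begin{Theorem}[an $A_{n+m}$ elliptic Bailey ${}_{10}\phi_9$ transformation]\label{th:transf}
Let $z=(x,-y-M)$, $z_0=|M|-A$ and $d=(N,M)$. For free parameters $e$ and $f$, put $\nu=e+f-|d|$ and $g=e+f-z_0$. Then
\begin{multline*}
\cV_{z,d}(e,f,1-\rho-\sigma;\,\nu,1-\rho,1-\sigma)\\
=\frac{(-1)^{|d|}}{\alpha_{0,M}}\,\frac{[\nu-e,\nu-f]_{|d|}}{[\nu-z_0,1-z_0]_{|d|}}
\prod_{i=1}^{n+m}\frac{[1+z_i-z_0,1+z_i-g]_{d_i}}{[1+z_i-e,1+z_i-f]_{d_i}}
\sum_{\substack{0\le k\le N\\0\le l\le M}}U_{k,l}R_{k,l},
\end{multline*}
where
\begin{multline*}
R_{k,l}:=\frac{[e-z_0,f-z_0]_{|k|}\,[1-g]_{|l|}}{[1+A+|N|]_{|k|}\,[1-e,1-f]_h}
\prod_r\frac{[g-x_r]_{|k|-k_r}[1+x_r-\nu]_{k_r}\prod_{r'}[x_r-x_{r'}-N_{r'}]_{k_r}}{[g-x_r-N_r]_{|k|}}\\
\times\prod_s\frac{[g+y_s+M_s]_{|k|}\,[e+y_s,f+y_s]_{l_s}\prod_{s'}[y_s-y_{s'}-M_{s'}]_{l_s}}{[g+y_s]_{|k|+l_s}\,[1+y_s+M_s]_h}.
\end{multline*}
\end{Theorem}

\begin{proof}
We may assume that $|d|\ge1$. Apply Theorem~\ref{th:main} to the pair in Theorem~\ref{th:pair}, with $(\mu_1,\mu_2,\nu_1,\nu_2)=(e-|d|+1,f,\nu,1)$, letting $a$ move $\mu_1$ and $b$ move $\nu_2$. After a common factor is cancelled, row $(N,M)$ of $\B(a)\alpha'=\beta'$ reads
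\begin{equation}\label{row}
\cS(S;\Omega_{|d|-1,0}\,\omega_0)=\sum_{k,l}\cS_{k,l}\,\beta_{k,l}.
\end{equation}
Here $S_i=\{z_i,\dots,z_i+d_i\}$, and $\cS_{k,l}$ is \eqref{closed} with $(z,z_0,d)$ replaced by
\[
\big((x+k,-y-M),\ z_0-|k|,\ (N-k,M-l)\big),
\]
with $\Omega=\Omega_{|d|-1,h}$, and with the four numbers equal to $(e,f,\nu,1+h)$.

Since $z=\xi(0,M)$, the left-hand side of \eqref{row} divided by $\cS_{0,0}$ is
\[
\alpha_{0,M}\,\cV_{z,d}(e,f,1-\rho-\sigma;\nu,1-\rho,1-\sigma)\big/\cV_{z,d}(e,f;\nu,1).
\]
By Proposition~\ref{prop:R}, $\cV_{z,d}(e,f;\nu,1)/\alpha_{0,M}$ is the factor in front of the sum in the theorem. It remains to compute $\cS_{k,l}/\cS_{0,0}$. We group the factors of \eqref{closed} as in the previous proof.
\begin{itemize}
\item Each $\mu\in\{e,f\}$ contributes $(-1)^h[\mu-z_0]_{|k|}\prod_s[\mu+y_s]_{l_s}$.
\item The number $\nu_1$ contributes $(-1)^h[1-g]_{|l|}\prod_r[1+x_r-\nu]_{k_r}$.
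\item The number $\nu_2$ contributes the reciprocal of $[1+A+|N|]_{|k|}\prod_r[1-x_r]_{h-k_r}\prod_s[1+y_s+M_s]_h$.
\item The factor $(-1)^{|d|}[\nu_1-\mu_1,\nu_1-\mu_2]_{|d|}$ contributes $(-1)^h/[1-e,1-f]_h$.
\item The numerator of $Q$ contributes
\[
(-1)^h\prod_r\frac{[g-x_r]_{|k|-k_r}}{[g-x_r-N_r]_{|k|}}\prod_s\frac{[g+y_s+M_s]_{|k|}}{[g+y_s]_{|k|+l_s}}.
\]
\item The reciprocal of \eqref{vdm} contributes
\[
(-1)^{|k|+(n+m)|l|}\prod_{r,s}[x_r+y_s]_{k_r+l_s}\prod_{r,r'}[x_r-x_{r'}-N_{r'}]_{k_r}\prod_{s,s'}[y_s-y_{s'}-M_{s'}]_{l_s}.
\]
\end{itemize}
The product of these factors with $\beta_{k,l}$ is $U_{k,l}R_{k,l}$.
\end{proof}

\begin{Remark}
For $m=0$ this is \cite[Theorem~5.2]{BS}. For $n=0$ it is \cite[Corollary~8.1]{R04}, with one of the sums reversed. The left-hand side is a general balanced ${}_{12}V_{11}$ series over a rectangle. So each way of splitting its variables into two groups gives a transformation of the same series.
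\end{Remark}

\section{The converse of the WP Bailey lemma}\label{sec:converse}

We return to arbitrary sequences, in either type. Let $c_r(t)=x_r+\gamma_r(t)$, with $\gamma_r(0)=0$. We regard $x_1,\dots,x_n$ and $\lambda$ as independent variables, while $\gamma_r$, $a$, $b$ and $\omega$ are fixed. Let $E=\mathbb C/\Lambda$, and let $H$ be the $\mathbb Q$-span of $\Lambda$ and all the $\gamma_r(t)$. We call the cosets of $H$ \emph{classes}.

\begin{Definition}[general position; products]
The sequences are in \emph{general position} if
\begin{enumerate}
\item $\gamma_r(t)-\gamma_r(t')$ has infinite order in $E$ whenever $t\ne t'$, and
\item no term of $a$ is in the same class as a term of $b$.
\end{enumerate}
A meromorphic function of several variables is a \emph{product} if it has the form $e^{G}\prod_i[\ell_i+w_i]^{\pm1}$. Here $G$ is entire, the $w_i$ are constants, the $\ell_i$ are finitely many linear forms with integer coefficients, and no factor vanishes identically.
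\end{Definition}

The first condition is the analogue of $q$ not being a root of unity. The second holds after translating $a$ by any number outside a countable set.

\begin{Theorem}[converse of the elliptic WP Bailey lemma]\label{th:converse}
Let $n\ge2$, let the sequences be in general position, and let $\omega\not\equiv0$ be meromorphic. Suppose that $L_{kj}/L_{00}$ is a product in $x_1,\dots,x_n,\lambda$ for all $j\le k$. Then there are a number $\eta$ and signs $\epsilon_r$ such that, modulo $\Lambda$,
\[
\gamma_r(t)=\epsilon_r\,t\,\eta,
\]
and $(a,b,\omega)$ is admissible with $\partial_\eta$ and shifts by $\eta$ in place of $\partial_1$ and shifts by $1$.
\end{Theorem}

Replacing $q$ by $q^\eta$ rescales $\eta$ to $1$. So, up to the choice of representatives modulo $\Lambda$, the data are those of Theorem~\ref{th:main}.

We need some notation for divisors on $E$. Let $\|X\|$ be the sum of the absolute values of the coefficients of $X$. Define a linear operator by $\nabla_\zeta(u)=(u+\zeta)-(u)$. It is injective if $\zeta$ has infinite order. A \emph{period} of $X$ is a point $\tau\in E$ with $\nabla_\tau X=0$. The periods of a non-zero divisor have finite order, and so lie in $H$.

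\begin{Lemma}\label{lem:two}
Let $\Phi\not\equiv0$ be meromorphic on $\mathbb C$, and suppose that $1-\Phi(v)/\Phi(u)$ is a product in $u$ and $v$. Then $\Phi$ is a non-constant elliptic function on $E$, and $\|\operatorname{div}\Phi\|=4\,\#T$, where $T\subset E$ is the group of periods of $\Phi$. In particular, the norm is $4$ if $\operatorname{div}\Phi$ has no non-zero period.
\end{Lemma}

\begin{proof}
A product is non-zero, so $\Phi$ is not constant. The zero divisor of a product consists of lines with integer coefficients, and is invariant under $\Lambda^2$. It contains the line $v=u$, hence the lines $v=u+\ell$ with $\ell\in\Lambda$. So $\Phi$ is elliptic.

For generic $u_0$, the equation $\Phi(v)=\Phi(u_0)$ has $\deg\Phi$ distinct solutions in $E$. Each comes from a line $v=\kappa u+c$, with $\kappa\in\mathbb Q$, on which $\Phi(\kappa u+c)=\Phi(u)$. Counting the poles of both sides in large discs gives $\kappa=\pm1$. If $\kappa=1$, then $c\in T$. Two values of $c$ with $\kappa=-1$ differ by an element of $T$. Hence $\deg\Phi\le2\,\#T$. The opposite inequality holds because $\Phi$ has degree at least $2$ on $E/T$.
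\end{proof}

\begin{Lemma}\label{lem:six}
Let $\zeta\in H$ have infinite order in $E$. Let $X=(u_1)+(u_2)-(v_1)-(v_2)$, where $u_1$ and $u_2$ lie in different classes and no $u_i$ equals a $v_j$ in $E$. Then $\nabla_\zeta X$ is not the divisor of a function $\Phi$ as in Lemma~\ref{lem:two}.
\end{Lemma}

\begin{proof}
A period of $\nabla_\zeta X$ is a period of $X$, and hence of $(u_1)+(u_2)$. It lies in $H$, so it fixes $u_1$ and is zero. Lemma~\ref{lem:two} would then give $\|\nabla_\zeta X\|=4$. But if $X^\pm$ are the positive and negative parts of $X$, then $\|\nabla_\zeta X\|=\|\nabla_\zeta X^+\|+\|\nabla_\zeta X^-\|\ge4+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Call $\zeta=\gamma_r(t+1)-\gamma_r(t)$ a \emph{step}, and say that it is \emph{available} at $J$ if $t\le J$. Since $n\ge2$, there is then an index $j$ with $j_r=t$ and $|j|=J$. For $k=j+e_r$, the sum in \eqref{kernel} has two terms. By Lemma~\ref{lem:basic}, their denominators differ only in sign, and $L_{kj}/L_{jj}$ is a product times
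\[
1-\Phi(v)/\Phi(u),\qquad \Phi=\partial_\zeta\Omega_{J,J}.
\]
Here $u$ and $v$ may replace $x_r$ and $\lambda$ as independent variables. Giving the other variables generic values, we see that Lemma~\ref{lem:two} applies to $\Phi$. Let $D_J^\zeta=\operatorname{div}\Phi$.

Put $\eta=\gamma_1(1)$, a step which is available at every $J$. Write $\nabla=\nabla_\eta$ and $D_J=D^\eta_J$. The definition of $\Omega_{J,J}$ and the relation $\partial_\eta\partial_\zeta=\partial_\zeta\partial_\eta$ give
\begin{align}
D_{J+1}&=D_J+\nabla(a_{J+1})-\nabla(b_{J+1}),\label{rec}\\
\nabla D_J^\zeta&=\nabla_\zeta D_J.\label{cocycle}
\end{align}

\medskip\noindent
\emph{Step 1. At least one of $D_J$ and $D_{J+1}$ has no non-zero period.}

Suppose that $\tau$ and $\tau'$ are non-zero periods of $D_J$ and $D_{J+1}$. Apply $\nabla_\tau\nabla_{\tau'}$ to \eqref{rec}, cancel $\nabla$, and keep only the class of $w=a_{J+1}$. We obtain $(w+\tau+\tau')+(w)=(w+\tau)+(w+\tau')$, which is false.

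Note also that if $D_J$ has no non-zero period, then by \eqref{cocycle} neither has $D_J^\zeta$. In that case $\|D_J^\zeta\|=4$ for every available step $\zeta$.

\medskip\noindent
\emph{Step 2. We never have $D_J=\nabla\big((w)-(z)\big)$ with $z=a_{J+1}$ or with $w=b_{J+1}$.}

Suppose otherwise. Since $D_J\neq0$, we have $w\ne z$ in $E$. Take $|j|=J$ and $k=j+e_1+e_2$, and let $\zeta_1,\zeta_2$ be the two steps involved. By \eqref{cocycle}, $D_J^{\zeta_i}=\nabla_{\zeta_i}((w)-(z))$. Write $\Omega_{J,J}(u)=\chi(u)[w-u]/[z-u]$. Then $\partial_{\zeta_i}\chi$ is an elliptic function without zeros or poles, and so is constant. By \eqref{shift}, $\chi\ev{\xi(l)}$ is the same for the four indices $j\le l\le k$. Comparing $L_{kj}$ with $L_{jj}$ in \eqref{kernel}, we find that
\[
\cS(S^{jk};\Omega'),\qquad \Omega'(u)=\frac{[a_{J+1}-u][w-u]}{[z-u]},
\]
is a product. If $z=a_{J+1}$ in $E$, we may choose the representative $z=a_{J+1}$. The sum then vanishes by Lemma~\ref{lem:vanish}, which is a contradiction.

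So $z\neq a_{J+1}$ in $E$, and $w=b_{J+1}$. At most one of $a_{J+1}$ and $w$ lies in the class of $z$. We can therefore choose $z'=z\pm\zeta_2$ different in $E$ from both. Consider the hyperplane $x_2=\mathrm{const}$ on which $S_2^{jk}=\{z,z'\}$. The two terms of the sum with $\xi_2=z$ have a simple pole along it, and the other two terms are regular. By Lemma~\ref{lem:basic}, the residue is a product times $1-\Phi(v)/\Phi(u)$, where
\[
\Phi=\partial_{\zeta_1}\Psi,\qquad \Psi(u)=\frac{[a_{J+1}-u][w-u]}{[z-u][z'-u]}.
\]
Since $\Phi$ is not constant, the residue is non-zero. A non-zero residue of a product at a simple pole is again a product, so Lemma~\ref{lem:two} applies to $\Phi$. This contradicts Lemma~\ref{lem:six}.

\medskip\noindent
\emph{Step 3. We have $\|D_J\|=4$ for every $J$.}

Suppose not. By Lemma~\ref{lem:two}, $\|D_J\|\ge8$ and $D_J$ has a period $\tau\ne0$. By Step~1, $\|D_{J+1}\|=4$. Put $z=a_{J+1}$ and $w=b_{J+1}$. Then there can be no cancellation in
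\[
D_J=D_{J+1}+\nabla\big((w)-(z)\big).
\]
The points $z,z+\eta,w,w+\eta$ and their translates by $\tau$ are eight distinct points of $E$. As $\tau$ is a period of $D_J$, the four translates must occur in $D_{J+1}$, with the corresponding signs. Hence $D_{J+1}=\nabla((w+\tau)-(z+\tau))$. Step~2 now gives $a_{J+2}\ne z+\tau$ and $b_{J+2}\ne w+\tau$ in $E$. So
\[
D_{J+2}=\nabla\big((w+\tau)+(a_{J+2})-(z+\tau)-(b_{J+2})\big)
\]
contradicts Lemma~\ref{lem:six}.

\medskip\noindent
\emph{Step 4. The triple is admissible.}

By Step~3 and Abel's theorem,
\[
D_J=(\mu_1)+(\mu_2)-(\nu_1)-(\nu_2),\qquad \mu_1+\mu_2=\nu_1+\nu_2,
\]
without cancellation. For $J=0$ this is condition (1) of Definition~\ref{def:adm}.

Each of the two modifications in \eqref{rec} changes the norm by $0$ or $\pm2$. They take place in different classes, and their total effect on the norm is zero. If adding $\nabla(a_{J+1})$ lowered the norm, then $D_J$ would contain $-\nabla(a_{J+1})$. Abel's theorem would force $D_J=\nabla((w)-(a_{J+1}))$ for some $w$, contrary to Step~2. In the same way, subtracting $\nabla(b_{J+1})$ does not lower the norm. Hence neither modification changes it.

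This means that $a_{J+1}$ is one of the $\mu_i$ or $a_{J+1}+\eta$ is one of the $\nu_i$. Similarly, $b_{J+1}+\eta$ is one of the $\mu_i$ or $b_{J+1}$ is one of the $\nu_i$. These are exactly the moves of Definition~\ref{def:adm}. A move preserves the class of a number. By general position, no number is moved by both sequences, and the four numbers do not all lie in one class.

\medskip\noindent
\emph{Step 5. Every step $\zeta$ equals $\pm\eta$ in $E$.}

By Step~1, there are arbitrarily large $J$ with $\|D_J^\zeta\|=4$. For a coset $\mathcal C$ of $\mathbb Z\eta$ in $E$, let $\delta(\mathcal C)$ be the degree of the part of $D_J$ in $\mathcal C$. The left-hand side of \eqref{cocycle} has degree zero on every coset, so $\delta(\mathcal C+\zeta)=\delta(\mathcal C)$. There are two cases, and which one occurs does not depend on $J$.

First suppose that no $\mu_i$ shares a coset with a $\nu_j$, so that $\sum|\delta(\mathcal C)|=4$. If $\zeta\notin\mathbb Z\eta$, then translation by $\zeta$ interchanges the cosets of $\mu_1$ and $\mu_2$, and those of $\nu_1$ and $\nu_2$. Since $\mu_1+\mu_2=\nu_1+\nu_2$, all four numbers then lie in one class, contrary to Step~4. So $\zeta=i\eta$ for an integer $i\neq0$. By \eqref{cocycle}, $D_J^\zeta$ has degree $i\,\delta(\mathcal C)$ on $\mathcal C$. Thus $4=\|D_J^\zeta\|\ge4|i|$, and $i=\pm1$.

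In the other case we may relabel so that $\mu_1-\nu_1=\nu_2-\mu_2=i\eta$ for an integer $i$. The two pairs lie in different classes, so we may suppose that $a$ moves the first pair and $b$ the second. Then $i$ increases by one with $J$, and we may assume that $i\ge2$. Now $D_J=\nabla(I-I')$, where
\[
I=\sum_{t=0}^{i-1}(\nu_1+t\eta),\qquad I'=\sum_{t=0}^{i-1}(\mu_2+t\eta).
\]
By \eqref{cocycle}, $D_J^\zeta=\nabla_\zeta I-\nabla_\zeta I'$. The two terms are non-zero and lie in different classes, so $\|\nabla_\zeta I\|=2$. In other words, $I$ and its translate by $\zeta$ have $i-1\ge1$ points in common. This forces $\zeta=\pm\eta$.

Finally, two consecutive steps of one sequence have the same sign, because $\gamma_r(t+2)\ne\gamma_r(t)$ in $E$. Hence $\gamma_r(t)=\epsilon_rt\eta$ in $E$.
\end{proof}

\begin{Remark}
The proof uses only the entries $L_{kj}$ with $|k|-|j|\le2$.
\end{Remark}

\section{Summary of results}\label{sec:summary}

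We collect our findings here.
\begin{enumerate}
\item Theorem~\ref{th:main} gives a WP Bailey lemma in types $A_n$ and $C_n$ for every choice of signs and every admissible triple. Its kernel and the inverse of its kernel are both explicit.
\item With all signs positive and straight paths, it gives the eight lemmas of \cite{BS}, as listed in Table~\ref{table}. Periodic paths give quadratic and cubic lemmas.
\item Mixed signs give the summation in Theorem~\ref{th:sum} and the transformation in Theorem~\ref{th:transf}.
\item For $n\ge2$ and sequences in general position, Theorem~\ref{th:converse} shows that a kernel with product entries arises in no other way.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $a$ moves & $b$ moves & $\B(a)\W=\LL\B(b)$ & $\LL=\B(a)\W\F(b)$ & $\F(a)\LL=\W\F(b)$\\
\hline
$A_n$ & $\nu_1$ & $\mu_1$ & $\B^{(1)}\to\B^{(1)}$ & & \\
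$A_n$ & $\mu_1$ & $\mu_2$ & $\B^{(1)}\to\B^{(2)}$ & & \\
$A_n$ & $\nu_1$ & $\nu_2$ & $\B^{(2)}\to\B^{(1)}$ & $\B^{(3)}\to\B^{(3)}$ & \\
$A_n$ & $\mu_1$ & $\nu_1$ & $\B^{(2)}\to\B^{(2)}$ & & \\
$C_n$ & $\nu_1$ & $\mu_1$ & $\B^{(5)}\to\B^{(5)}$ & $\B^{(4)}\to\B^{(1)}$ & $\B^{(1)}\to\B^{(4)}$\\
\hline
\end{tabular}
\medskip
\caption{The lemmas of \cite{BS} as special cases of Theorem~\ref{th:main}.}\label{table}
\end{table}

The converse has a definite scope. It concerns the matrices of Section~\ref{sec:matrices}, with the same nodes on both sides and with data that do not depend on $x$ or $\lambda$. So it says nothing about the matrix $\B^{(6)}$ of \cite{BS}, or about the changes of base and nome in \cite{W03}. We have not settled the case $n=1$. Nor have we classified multipliers that couple different points of $\Xi(\xi)$. The summand of Rosengren's Gustafson--Rakha type sum~\cite{R17} contains such factors, and it may lead to further lemmas for small $n$.

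\end{document}
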